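# Rerouting shortest paths in planar graphs by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonsma showed that in a planar graph, one can decide in polynomial time whether a shortest $st$-path can be turned into another by changing one vertex at a time, always keeping a shortest $st$-path. We give a short, self-contained proof. Rerouting is possible exactly when the two paths have the same closure under completing 4-cycles, and their difference is a linear combination of the 4-cycles in this closure that permit a rerouting step. The algorithm computes two closures and solves one linear system.

## 1 Introduction

A *reconfiguration problem* asks whether one solution of a combinatorial problem can be changed into another by small steps, passing only through solutions [9]. Many such problems are PSPACE-complete. Several of the tractable ones have been solved by finding invariants of a single step, and proving that these are the only obstructions. Examples are the results of Cereceda et al. [4] on 3-colorings, of Wrochna [14] on homomorphisms to graphs without 4-cycles, and of Ito et al. [10] on disjoint paths joining two faces of a plane graph.

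The *Shortest Path Rerouting (SPR)* problem is due to Kamiński et al. [11]. Its input is a graph with two shortest $st$-paths $P$ and $Q$. One must decide whether $P$ and $Q$ are joined by a *rerouting sequence*: a sequence of shortest $st$-paths, each obtained from the previous one by changing one vertex. SPR is PSPACE-complete [1], even for graphs of bounded bandwidth [15]. It is polynomial for chordal and claw-free graphs [1], and for circle graphs [8].

Bonsma [2] proved that SPR is polynomial for planar graphs. His is the only earlier proof we know of, and the one cited in later work [3,8,10]. It uses dynamic programming on contracted solution graphs, whose size is bounded for instances in a standard form. Reduction rules and an auxiliary plane graph bring a topological variant of SPR into that form. Two recursive algorithms, one calling the other, then deal with *switches*, which are certain 4-cycles separating $s$ from $t$.

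We prove the same theorem by showing that two easily computed invariants decide the problem. This removes the dynamic programming, its size analysis, the standard form, the auxiliary graph, and the rules for cut vertices and dominated vertices. The algorithm has no recursion and needs no embedding. The proof uses only elementary facts about plane graphs, and Gaussian elimination.

Several ingredients have earlier sources. From [2] we take the notions of switch and topological step, the projection of paths to the two sides of a switch, and the idea of moving both paths to a common switch. Everything we need about these is proved here. Pushing across faces of maximum potential, as in Lemma 6, is a standard technique for planar flows and orientations [6,12,13]. The form of our criterion follows the reachability criterion of Fraca and Haddad [7] for continuous Petri nets, which combines a linear equation with a closure condition at each end. Our contribution is that a criterion of this form is exact for planar SPR.

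## 2 Preliminaries

The input graph is finite, simple, undirected and unweighted, and $s\ne t$. Using breadth-first search, delete all vertices and edges that lie on no shortest $st$-path, and direct the remaining edges away from $s$. The result is a *layered graph*: a simple digraph whose vertices are partitioned into *layers* $L_0=\{s\},L_1,\dots,L_d=\{t\}$, such that every edge goes from a layer to the next, and every vertex and edge lies on a directed $st$-path.

These directed $st$-paths are called *S-paths*. They are exactly the shortest $st$-paths of the input graph. From now on $G$ is a layered graph, and all paths are directed. We write $R[u,v]$ for the part of a path $R$ from $u$ to $v$, and denote concatenation by juxtaposition.

A *square* consists of two paths $x,a,y$ and $x,b,y$ with $a\neq b$. These paths are its *sides*, and $x,y$ are its *ends*. A *rerouting step* replaces one side of a square by the other. We write $P\sim Q$, and call $Q$ *reachable* from $P$, if a sequence of such steps leads from $P$ to $Q$. This is an equivalence relation.

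In sums and differences, a path stands for its incidence vector in $\mathbb Q^{E(G)}$. For a subgraph $H$, let $W(H)$ be the linear span of the vectors $A-B$, where $A$ and $B$ are the sides of a square contained in $H$.

Suppose that $G$ is *plane*, that is, drawn in the plane without crossings. A *potential* is a function $f$ from the faces, including the outer face, to $\mathbb Q$. Define $\partial f\in\mathbb Q^{E(G)}$ by
$$\partial f(e)=f(\text{face to the right of }e)-f(\text{face to the left of }e).$$
Adding a constant to $f$ does not change $\partial f$. We use the following standard fact (see e.g. [12]).

**Fact 1** *If two paths $A,B$ in a connected plane digraph have the same first vertex and the same last vertex, then $A-B=\partial f$ for some potential $f$.*

Indeed, one can take for $f(F)$ the clockwise winding number around $F$ of the closed walk that follows $A$ and returns along $B$.

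**Outline** Section 3 defines the two invariants and shows how to test them. The rest of the paper proves that they suffice in plane graphs. Section 4 treats squares that do not separate $s$ from $t$, using potentials. Section 5 treats the remaining squares by induction, and concludes with the main theorem.

## 3 Two Invariants and an Algorithm

A subgraph of $G$ is *closed* if, whenever it contains one side of a square of $G$, it also contains the other. The *closure* $\mathrm{cl}(P)$ of an S-path $P$ is the smallest closed subgraph containing $P$. We say that $P$ *generates* $G$ if $\mathrm{cl}(P)=G$.

To compute the closure, start with $P$, and as long as some square has just one side present, add its other side. Each addition preserves the property of being a layered graph, and only squares inside $\mathrm{cl}(P)$ are used. So $\mathrm{cl}(P)$ is itself a layered graph, generated by $P$.

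**Definition 2** *Two S-paths $P$ and $Q$ are* compatible *if*
$$\mathrm{cl}(P)=\mathrm{cl}(Q)\qquad\text{and}\qquad P-Q\in W(\mathrm{cl}(P)).$$

**Proposition 3** *Compatibility is an equivalence relation, and if $P\sim Q$ then $P$ and $Q$ are compatible.*

**Proof:** The first claim holds because $W(\mathrm{cl}(P))$ is a vector space. For the second we may therefore assume that $P$ and $Q$ differ by one step. Then each lies in the closure of the other, so the closures are equal. The square used in the step lies in this closure, and $P-Q$ is the difference of its sides. □

**Proposition 4** *Compatibility can be tested in polynomial time.*

**Proof:** There are at most $|V(G)|^4$ squares, and each closure is complete after at most $|E(G)|$ additions. The second condition is a linear system of polynomial size with coefficients in $\{0,1,-1\}$. Gaussian elimination decides its solvability over $\mathbb Q$ in polynomial time [5]. □

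This test is the whole algorithm.

## 4 Topological Rerouting

From now on $G$ is plane. Every square divides the plane into two open regions. The square is a *switch* if one region contains $s$ and the other contains $t$, and it is *flat* otherwise. A rerouting sequence is *topological* if it uses only flat squares.

A *square face* is a face whose boundary is a square. A potential is *admissible* if it is nonzero only on square faces.

**Proposition 5** *Let $A,B$ be the sides of a flat square with ends $x,y$. Then in one of its two regions, every face is a square face with ends $x,y$. In particular, $A-B=\partial f$ for a potential $f$ that is nonzero only on such faces.*

**Proof:** Choose a region $\Delta$ containing neither $s$ nor $t$, and let $v$ be a vertex in $\Delta$. Every S-path through $v$ meets the square both before and after $v$. Since the square occupies three consecutive layers, the path contains $x,v,y$ consecutively. Hence $x$ and $y$ are the only neighbors of $v$. Moreover, a square in a layered graph has no chords. So $\Delta$ is divided into square faces by paths of the form $x,v,y$. Up to sign, $f$ is the indicator function of these faces. □

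**Lemma 6** *If $P,Q$ are S-paths and $P-Q=\partial f$ for an admissible potential $f$, then $P\sim Q$.*

**Proof:** Since $\partial f$ is integral, any two values of $f$ differ by an integer. If some face is not a square face, then $f$ is zero there, so $f$ is integral. Otherwise all potentials are admissible, and we make $f$ integral by adding a constant.

We use induction on $\sum_F|f(F)|$. If $f=0$ then $P=Q$. Otherwise, exchanging $P$ and $Q$ if necessary, we may assume that the maximum value $m$ of $f$ is positive. Every face $F$ of value $m$ is a square face. Call the side that has $F$ on its right the *left side* of $F$.

We claim that $P$ contains the left side of some face of value $m$. Suppose not. Then every such face has an edge $e\notin P$ on its left side. As $\partial f(e)=-Q(e)\le 0$, the face to the left of $e$ also has value $m$. Move from face to face across such edges until a face repeats. This yields a simple closed curve that meets $G$ only by crossing edges outside $P$, each from its right to its left.

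All these edges therefore lead from the same region of the curve to the other, and no edge leads back. One of them lies on an S-path, so the first region contains $s$ and the second contains $t$. But then $P$ crosses the curve, a contradiction.

So $P$ contains the left side of a face $F$ of value $m$. One step across $F$ gives an S-path $P'$ with $P'-Q=\partial f'$, where $f'$ is obtained by decreasing $f(F)$ by one. By induction, $P'\sim Q$. □

The construction of the closure may use a side $x,a,y$ whose two edges come from different reachable paths. The next lemma justifies this in the topological case.

**Lemma 7** *Let $x,a,y$ be a side of a flat square. Let $R$ and $R'$ be S-paths containing the edges $xa$ and $ay$ respectively, and joined by a topological rerouting sequence. Then some S-path reachable from $R$ contains both $x$ and $y$.*

**Proof:** We may assume that no step of the sequence uses a square with ends $x,y$. By Proposition 5, there is a square face $F_0$ with ends $x,y$. Applying the same proposition to each step and summing gives $R-R'=\partial f$, where $f$ is admissible and $f(F_0)=0$.

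The S-path $T=R[s,a]\,R'[a,t]$ contains $x$ and $y$. By Fact 1, there is a potential $h$ with $h(F_0)=0$ and $\partial h=R-T$. Thus
$$\partial h=R[a,t]-R'[a,t],\qquad \partial(f-h)=R[s,a]-R'[s,a].$$

Let $a\in L_i$. The vertices in the layers before $L_i$ induce a connected subgraph, and $\partial h$ is zero on all edges incident with them. Hence $h$ is constant on the faces incident with them. These faces include $F_0$, so the constant is zero. In the same way, $f-h$ is zero on all faces incident with a vertex in a layer after $L_i$.

Every face is incident with a vertex outside $L_i$, so $h(F)\in\{0,f(F)\}$ for every face $F$. Thus $h$ is admissible, and Lemma 6 gives $R\sim T$. □

## 5 Switches and the main theorem

Consider a switch with sides $x,a,y$ and $x,b,y$. Let $G_{xt}$ be the union of all $xt$-paths, and $G_{sy}$ the union of all $sy$-paths. These are plane layered graphs, with terminals $x,t$ and $s,y$ respectively. Both have fewer layers than $G$, since $x\ne s$ and $y\ne t$.

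Every S-path contains one of $x,a,b,y$. Its part up to that vertex lies in $G_{sy}$, and the rest lies in $G_{xt}$. Hence
$$G=G_{sy}\cup G_{xt}.$$
If an S-path $R$ contains $x$, then any rerouting sequence for $R[x,t]$ in $G_{xt}$ *lifts* to one for $R$ in $G$, by keeping $R[s,x]$ fixed.

The next lemma rests on a version of the projection in [2, Definition 28]. Reversing all edges gives the symmetric statements for $y$ and $G_{sy}$, both for lifting and for the lemma.

**Lemma 8** *Let $x,y$ be the ends of a switch, and let $R,R'$ be S-paths with $x\in R$.*

*(i) If $y\in R'$ and $R\sim R'$, then some S-path reachable from $R$ contains both $x$ and $y$.*

*(ii) If $R$ generates $G$, then $R[x,t]$ generates $G_{xt}$.*

*(iii) If $x\in R'$ and $R-R'\in W(G)$, then $R[x,t]-R'[x,t]\in W(G_{xt})$.*

**Proof:** Let $a,b\in L_i$ be the other two vertices of the switch. Define
$$\pi(v)=\begin{cases}x&\text{if } v \text{ lies in a layer before } L_i,\\ a&\text{if } v\in L_i \text{ and } xv\notin E(G),\\ v&\text{otherwise.}\end{cases}$$
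Edges ending before $L_i$ are collapsed to $x$, and edges ending in $L_i$ are mapped to edges leaving $x$. The only other edges that move are edges $vw$ with $v\in L_i$ and $xv\notin E(G)$. An S-path through such an edge avoids $x$, $a$ and $b$, so it contains $y$. Hence $w=y$, and the image of $vw$ is the edge $ay$.

So $\pi$ maps S-paths to $xt$-paths, and therefore maps $G$ into $G_{xt}$. It fixes $G_{xt}$, and $\pi(R)=R[x,t]$. The images of the sides of a square are paths of length at most two with common end vertices. Therefore:

> $(\ast)$ The two sides of a square are mapped either to the same path, or to the two sides of a square of $G_{xt}$.

(i) By $(\ast)$, we have $R[x,t]\sim\pi(R')$ in $G_{xt}$. The path $\pi(R')$ contains $x$ and $y$, so it suffices to lift this sequence.

(ii) Let $K$ be the closure of $R[x,t]$ in $G_{xt}$. The vertices and edges of $G$ that are mapped into $K$ form a subgraph containing $R$. By $(\ast)$ this subgraph is closed, so it equals $G$. Since $\pi$ fixes $G_{xt}$, we get $K=G_{xt}$.

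(iii) Extend $\pi$ to a linear map $\mathbb Q^{E(G)}\to\mathbb Q^{E(G_{xt})}$, sending collapsed edges to zero. It maps $R-R'$ to $R[x,t]-R'[x,t]$, and by $(\ast)$ it maps $W(G)$ into $W(G_{xt})$. □

We now show that the closure contains only edges that can actually be reached.

**Theorem 9** *If $P$ generates a plane layered graph $G$, then every edge of $G$ lies on an S-path reachable from $P$.*

**Proof:** We use induction on the number of layers.

*Case 1: Some S-path $R\sim P$ contains both ends $x,y$ of a switch.* By Proposition 3, $R$ generates $G$. By Lemma 8(ii), $R[x,t]$ generates $G_{xt}$. By induction and lifting, every edge of $G_{xt}$ lies on an S-path reachable from $R$. The same holds for $G_{sy}$, and these two graphs cover $G$.

*Case 2: There is no such path.* Then all rerouting sequences between paths reachable from $P$ are topological. Let $H$ be the union of these paths. Since $P$ generates $G$, it suffices to prove that $H$ is closed.

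Let $x,a,y$ be a side of a square, and suppose that it lies in $H$. Choose S-paths $R,R'\sim P$ containing $xa$ and $ay$ respectively. The square is flat, since otherwise Lemma 8(i) would put us in Case 1. By Lemma 7, some path reachable from $P$ contains $x$ and $y$. At most one further step makes it contain the other side of the square, which therefore lies in $H$. □

**Theorem 10** *Two S-paths $P,Q$ in a plane layered graph $G$ satisfy $P\sim Q$ if and only if they are compatible.*

**Proof:** Necessity is Proposition 3. We prove sufficiency by induction on the number of layers. Replacing $G$ by $\mathrm{cl}(P)=\mathrm{cl}(Q)$, we may assume that both paths generate $G$, and that $P-Q\in W(G)$.

If $G$ has no switch, then Proposition 5 and linearity give $P-Q=\partial f$ for an admissible $f$. So $P\sim Q$ by Lemma 6.

Otherwise, let $x,a,y$ be a side of a switch. By Theorem 9, each of $x$ and $y$ lies on a path reachable from $P$. By Lemma 8(i), some path reachable from $P$ contains both. After at most one more step, we obtain a path $P'\sim P$ containing $x,a,y$. Likewise we obtain $Q'\sim Q$ containing $x,a,y$.

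By Proposition 3, $P'$ and $Q'$ generate $G$, and $P'-Q'\in W(G)$. By Lemma 8(ii) and (iii), $P'[x,t]$ and $Q'[x,t]$ are compatible in $G_{xt}$. Symmetrically, $P'[s,y]$ and $Q'[s,y]$ are compatible in $G_{sy}$. By induction both pairs are joined by rerouting sequences, and lifting these gives
$$P'\ \sim\ P'[s,x]\,Q'[x,t]\ =\ P'[s,y]\,Q'[y,t]\ \sim\ Q'.$$
Hence $P\sim Q$. □

**Theorem 11 (Bonsma [2, Theorem 13])** *Given a planar graph and two shortest $st$-paths in it, one can decide in polynomial time whether they are joined by a rerouting sequence.*

**Proof:** Construct the layered graph, which is again planar, and test whether the two paths are compatible. This takes polynomial time by Proposition 4. The answer is correct by Theorem 10, applied to any embedding. □

## 6 Discussion

Applying Theorem 9 to $\mathrm{cl}(P)$ shows that in a planar graph, the closure of $P$ is exactly the union of the paths reachable from $P$. So a single closure computation finds all vertices and edges through which $P$ can be rerouted.

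Planarity is used only to prove that a positive answer of the algorithm is correct. By Proposition 3, a negative answer is correct for every graph. Since SPR is PSPACE-complete [1], compatibility cannot be sufficient in all graphs unless $\mathrm{P}=\mathrm{PSPACE}$. This suggests a question: *for which other graph classes does compatibility characterize reachability?*
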